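\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{notation}[thm]{Notation}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\hF}{\widehat{F}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[The degree of the cotangent map]{The degree of the cotangent map and a converse to the tangent bundle theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth $n$-fold with ample cotangent and normal bundles in an abelian variety of dimension greater than $2n$. We prove that the cotangent map and the Gauss map of $X$ have the same degree, unless $X$ is an \'etale cover of the Fano surface of a smooth cubic threefold. We also treat arbitrary surfaces, and arbitrary subvarieties of simple abelian varieties of dimension at least $2n+2$. We deduce a uniform position theorem for the zeros of holomorphic $1$-forms and a Torelli theorem.
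\end{abstract}
\maketitle

\section*{Introduction.}

This article is about the number of tangent spaces of a subvariety of a complex abelian variety that contain a given general tangent direction.

Let $A$ be an abelian variety of dimension $g$ with Lie algebra $V$. Let $X$ be a smooth projective variety of dimension $n\geq2$, and let $a:X\to A$ be an immersion (an unramified morphism) whose image lies in no translate of a proper abelian subvariety. The basic example is the Albanese map of a variety with globally generated cotangent bundle. Each tangent space $T_x$ of $X$ is then a subspace of $V$. We write $\PP$ for spaces of lines and put $L_x=\PP(T_x)$.

\begin{defn}
The \textbf{cotangent map} is the morphism
\[
\psi:\PP(T_X)\to\PP(V),\qquad (x,[v])\mapsto[v].
\]
Its image $F$ is the union of the spaces $L_x$. The \textbf{Gauss map} $\G$ sends $x$ to the point $T_x$ of the Grassmannian, and $\Gamma$ denotes its image. When $\dim F=2n-1$, we let $\mu$ be the number of members of $\Gamma$ through a general point of $F$, so that
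\[
\deg\psi=\mu\cdot\deg\G .
\]
\end{defn}

Roulleau \cite{R} studied $\psi$ for surfaces of general type with globally generated cotangent bundle and irregularity $q>3$. He proved that $\deg\psi\cdot\deg F=c_1^2-c_2$, deduced the bound $\deg\psi\leq(c_1^2-c_2)/(q-3)$, and computed $\deg\psi$ for products and symmetric squares of curves.

The example behind the subject is the Fano surface of lines on a smooth cubic threefold. By the tangent bundle theorem \cite{CG}, its variety $F$ is the cubic itself, and $\mu=6$. We show that, in every dimension, this is the only way to have $\mu>1$ under the following assumption.

\begin{hyp}\label{H}
The cotangent bundle of $X$ and the normal bundle of the immersion $a$ are ample, and $g\geq2n+1$.
\end{hyp}

The normal bundle is always ample when $A$ is simple. An ample cotangent bundle forces $g\geq2n$, and for $g=2n$ the variety $F$ is the whole space $\PP(V)$. See \cite{D} for many examples.

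\begin{thm}\label{A}
Under Hypothesis \ref{H}, one of the following holds.

a) $\mu=1$, that is, $\deg\psi=\deg\G$.

b) $(n,g)=(2,5)$, $F$ is a smooth cubic threefold, $\G$ is an \'etale cover of its Fano surface, $A$ is isogenous to its intermediate Jacobian, and $\mu=6$.
\end{thm}

The objects $F$, $\Gamma$ and $\mu$ also make sense for a singular subvariety, by taking closures from the smooth locus. The next two theorems need neither smoothness nor positivity of the cotangent bundle.

\begin{thm}\label{B}
For every irreducible subvariety of dimension $n$ of a simple abelian variety of dimension $g\geq2n+2$, we have $\dim F=2n-1$ and $\mu=1$.
\end{thm}

\begin{thm}\label{C}
Let $S$ be an irreducible surface in an abelian variety $A$ of dimension $g\geq5$, contained in no translate of a proper abelian subvariety. Suppose that $\dim F=3$ and $\mu\geq2$. Then one of the following holds.

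a) There is an abelian surface $B\subset A$ such that the image of $S$ in $A/B$ is a curve.

b) $g=5$, $F$ is a smooth cubic threefold, and $\Gamma$ is its Fano surface. If $J$ is the intermediate Jacobian, there are isogenies $A\to A'\leftarrow J$ under which $S$ and $\Gamma$ have the same image, up to translation.
\end{thm}

As in \cite{R}, a curve $C$ on an immersed surface is called \textbf{non-ample} if the lines $L_x$, $x\in C$, have a common point. These curves are the obstructions to the ampleness of the cotangent bundle. Theorem \ref{C} turns the bound of \cite{R} into an equality.

\begin{cor}\label{D}
Let $S$ be a smooth surface of general type with globally generated cotangent bundle, $q\geq5$, and only finitely many non-ample curves. If $S$ is not an \'etale cover of a Fano surface, then
\[
\deg\psi=\deg\G,\qquad \deg F=\frac{c_1^2-c_2}{\deg\G}.
\]
\end{cor}

We give two applications. A general $\xi\in V^*$ defines a $1$-form on $X$ with $c_n(\Omega_X)$ zeros. The tangent spaces at these zeros are the $r=c_n(\Omega_X)/\deg\G$ members of $\Gamma$ lying in the hyperplane $\xi=0$. As $\xi$ varies, they are permuted by a monodromy group $M\subset\mathfrak S_r$. When $\G$ is birational, $M$ is the Galois group of the zeros themselves.

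\begin{thm}\label{E}
Let $X$ be as in Theorem \ref{A} a) or as in Corollary \ref{D}. Then $M$ is $2$-transitive. If the dual variety of $F$ is a hypersurface, then $M=\mathfrak S_r$. This is the case as soon as $\psi$ is an immersion along one fibre of $\PP(T_X)\to X$.
\end{thm}

Among these varieties, then, the $27$ lines on a cubic surface are the only configuration of zeros in which pairs are not all alike. The second application extends the fact that a Fano surface is determined by its cubic.

\begin{thm}\label{T}
Let $X\to A$ and $X'\to A'$ satisfy Hypothesis \ref{H}, and suppose that $\psi$ is an immersion along one fibre of $\PP(T_X)\to X$. If $F$ and $F'$ are projectively equivalent, then $X$ and $X'$ have a common finite \'etale cover, and $A$ and $A'$ are isogenous.
\end{thm}

We now describe the closest earlier work. Mezzetti and Portelli \cite{MP} classified threefolds with finitely many lines through a general point, and showed that there are at most six. Landsberg \cite{L} extended the bound to all dimensions. Their results do not say which varieties are images of cotangent maps, and we do not use them. Fano surfaces were recognized from their difference maps by Casalaina-Martin, Popa and Schreieder \cite{CPS}, among surfaces of minimal class, and by Kr\"amer, Lehn and Maculan \cite{KLM}, from numerical invariants or from the Tannaka group. Theorems \ref{A} and \ref{C} assume nothing about polarizations or Chern numbers. The analogous question for subvarieties of projective space is treated in small dimension by Hernandez Gomez and Russo \cite{HR}. Kr\"amer \cite{K1,K2} related the monodromy of the zeros of $1$-forms to Weyl groups of Tannaka groups.

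The use of contact loci to prove a uniqueness statement goes back, for secant varieties, to Chiantini and Ciliberto \cite{CC}. Here a contact curve would give a $1$-form with a curve of zeros, and a degree count produces such a curve unless $(n,g)=(2,5)$. For surfaces, we show that the ratio of the second fundamental forms at two points with a common tangent direction is constant. This yields a three-dimensional family of plane triangles in $F$, and forces $F$ to be a cubic. We leave open the case $g=2n+1$, $n\geq3$ of Theorem \ref{B} when Hypothesis \ref{H} fails.

\section{Local study of the cotangent map.}

\subsection{The second fundamental form.}

\begin{notation}
To include singular subvarieties, we only assume that $a:X\to A$ is generically an immersion, with $X$ smooth and projective, and that $\G$ is a morphism. This can be arranged on a resolution. The image of $a$ still lies in no translate of a proper abelian subvariety.

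Let $\T\subset V\otimes\mathcal O_X$ be the pull-back of the tautological bundle by $\G$. We denote its fibres by $T_x$ and put $N=(V\otimes\mathcal O_X)/\T$. Let $\pi:P=\PP(\T)\to X$ be the projection, $\psi:P\to F$ the cotangent map, and $\hF\subset V$ the cone over $F$. A \emph{zero} of $\xi\in V^*$ is a point $x$ with $\xi(T_x)=0$.
\end{notation}

We use the following standard facts. The tangent directions of an irreducible curve in $A$ span the Lie algebra of an abelian subvariety, a translate of which contains the curve. There are only countably many abelian subvarieties. The spaces $T_x$ span $V$. Finally, a globally generated line bundle is ample exactly when it defines a finite morphism. So for an immersion, $\Omega_X$ is ample if and only if $\psi$ is finite, and $N$ is ample if and only if every $\xi\neq0$ has finitely many zeros.

Where $a$ is an immersion we have the second fundamental form
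\[
\II_x:\Sym^2T_x\to N_x=V/T_x .
\]
The vector $\II_x(v,u)$ is the derivative in the direction $u$, taken modulo $T_x$, of any local section of $\T$ through $v$. Hence the differential at $(x,v)$ of the map from the total space of $\T$ to $V$ has image $T_x+\II_x(v,T_x)$. It is injective if and only if $\II_x(v,\cdot)$ is injective. For general $(x,v)$ we have
\begin{equation}\label{tangent}
T_v\hF=T_x+\II_x(v,T_x).
\end{equation}
For $\xi\in N_x^*$ we write $\xi\II_x$ for the associated quadratic form on $T_x$. The section $\xi$ of $\psi^*\mathcal O(1)$ vanishes to order at least two at $(x,[v])$ if and only if $v\in\ker\xi\II_x$.

\begin{lem}\label{homothety}
Let $a,a'$ be two germs of immersions of $(\CC^n,0)$ in $V$ with the same Gauss map, $n\geq2$. Suppose that the second fundamental form of $a$ satisfies $\II(u,w)\neq0$ for all nonzero $u,w$. Then $da'=\zeta\,da$ for a constant $\zeta$, and $\II'=\zeta^{-1}\II$.
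\end{lem}
\begin{proof}
Write $da'=\Phi\circ da$, where $\Phi$ is an automorphism of $\T$. The equation $d(da')=0$, taken modulo $\T$, reads $\II(u,\Phi w)=\II(\Phi u,w)$. If $\Phi u=\zeta u$ with $u\neq0$, then $\II(u,\Phi w-\zeta w)=0$ for all $w$. So $\Phi$ is the scalar $\zeta$. Then $d\zeta\wedge da=0$, and $\zeta$ is constant because $n\geq2$. The last assertion follows from the definition of $\II$.
\end{proof}

\subsection{Double rulings.}

For Theorem \ref{T} we need to compare two varieties. Let $a_i:X_i\to A_i$, $i=1,2$, be as above, with both Lie algebras identified with $V$. Suppose that the two cotangent maps have the same image $F$, of dimension $2n-1$.

\begin{defn}
A \textbf{double ruling} is an irreducible component $R$ of $P_1\times_FP_2$ that dominates $F$ and whose general point $(x,y,[v])$ satisfies $T_x\neq T_y$.
\end{defn}

A double ruling exists if $X_1=X_2$ and $\mu\geq2$. It also exists if $\Gamma_1\neq\Gamma_2$.

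At a general point, $R\to F$ is a local isomorphism. So we may regard $x$ and $y$ as holomorphic submersions defined on an open subset of $\hF$. The map $dx:T_v\hF\to T_x$ has kernel $T_x$ and is characterized by
\begin{equation}\label{dx}
\II_x(v,dx(w))=w \mod T_x .
\end{equation}
Let $b:\Sym^2T_v\hF\to V/T_v\hF$ be the second fundamental form of $\hF$. A local section of $x^*\T$ is a vector field on $\hF$. Differentiating it gives
\begin{equation}\label{b}
b(e,w)=\II_x(e,dx(w))\mod T_v\hF\qquad(e\in T_x,\ w\in T_v\hF).
\end{equation}
The same formulas hold for $y$. In particular $b$ vanishes on $\Sym^2T_x$ and on $\Sym^2T_y$.

\section{Varieties of arbitrary dimension.}

\subsection{The case of ample cotangent and normal bundles.}

\begin{prop}\label{reduction}
Suppose that $X_1$ and $X_2$ satisfy Hypothesis \ref{H} and admit a double ruling. Then $n=2$, $g=5$, and both second fundamental forms are generically injective.
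\end{prop}

Let $F^\nu$ be the normalization of $F$. The cotangent maps lift to finite surjective morphisms $\psi_i:P_i\to F^\nu$. We say that $\xi\in V^*\setminus\{0\}$ \emph{touches} $p\in F^\nu$ if $\xi(T_z)=0$ for every point $(z,[v])$ of $P_1\sqcup P_2$ above $p$.

\begin{lem}\label{contact}
No $\xi\neq0$ touches infinitely many points of an irreducible curve $Z\subset F^\nu$.
\end{lem}
\begin{proof}
Suppose that $\xi$ does. Since $F^\nu$ is normal, each component of $\psi_i^{-1}(Z)$ is a curve mapping onto $Z$. Since $\xi$ has finitely many zeros on $X_i$, each of these curves lies in a fibre of $\pi_i$.

Let $H$ be ample on $X_2$, and let $\mathcal L$ be the norm of $\pi_2^*H$ under $\psi_2$. On a Galois closure of $\psi_2$, the pull-back of $\mathcal L$ is the tensor product of the conjugates of $\pi_2^*H$. So $\mathcal L$ has degree zero on an irreducible curve if and only if $\pi_2$ contracts every component of its preimage in $P_2$. In particular $\mathcal L\cdot Z=0$.

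Now $Z$ is the image of a curve in a fibre of $\pi_1$, and these fibres are projective spaces. Hence $\psi_1^*\mathcal L$ is trivial on every fibre of $\pi_1$. Take a general point $(x,y,[v])$ of the double ruling, and a line $\ell\subset L_x$ through $[v]$ that is not contained in $L_y$. A component of $\psi_2^{-1}(\psi_1(\ell))$ passes through $(y,[v])$, and $\pi_2$ contracts it. This gives $\ell\subset L_y$, a contradiction.
\end{proof}

\begin{lem}\label{kernel}
Suppose that $\psi_1$ is \'etale at $(x,[v])$. If $\xi\in N_x^*$ is nonzero and $v\in\ker\xi\II_x$, then $\ker\xi\II_x=\CC v$.
\end{lem}
\begin{proof}
Otherwise $\xi$ vanishes to order two on $P_1$ along a line $\ell\subset\pi_1^{-1}(x)$ through $[v]$. As $\psi_1$ is \'etale at the general point of $\ell$, the section $\xi$ vanishes to order two on $F^\nu$ at the general point $p$ of $\psi_1(\ell)$. It then vanishes to order two at every point $(z,[w])$ of $P_1\sqcup P_2$ above $p$. Being linear on $T_z$, it vanishes on $T_z$. So $\xi$ touches $p$, which contradicts Lemma \ref{contact}.
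\end{proof}

\begin{proof}[Proof of Proposition \ref{reduction}]
Let $(x,v)$ be general. The annihilator of $T_v\hF$ has dimension $g-2n$. For $\xi$ in it, $\xi\II_x$ is a quadratic form on $T_x/\CC v$, whose determinant is homogeneous of degree $n-1\geq1$ in $\xi$. By Lemma \ref{kernel} this determinant has no nontrivial zero. Hence $g=2n+1$.

The same lemma shows that $\xi\II_x\neq0$ for every nonzero $\xi\in N_x^*$. So $\II_x$ is surjective, and the $n+1$ components of
\[
Q(v)=\II_x(v,v)
\]
are linearly independent quadrics on $T_x$. They have no common factor, since quadrics with a common factor span a space of dimension at most $n$.

The tangent hyperplanes of the hypersurface $F$ along $L_x$ are given by a map $\nu:T_x\to N_x^*$ whose components are coprime homogeneous polynomials, of some degree $d$. By \eqref{tangent} we have $\langle\nu(v),\II_x(v,w')\rangle=0$ for all $v,w'\in T_x$. Differentiating in the direction $w\in T_x$, we get
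\begin{equation}\label{der}
\langle\partial_w\nu(v),\II_x(v,w')\rangle=-\langle\nu(v),\II_x(w,w')\rangle .
\end{equation}
This has three consequences.
\begin{itemize}
\item If $\partial_w\nu(v)=0$, then $w\in\ker\nu(v)\II_x$. In particular $d>0$.
\item The Jacobian matrix of $\nu$, of size $(n+1)\times n$, has rank $n$ for general $v$. This follows from Lemma \ref{kernel} and Euler's formula $\partial_v\nu(v)=d\cdot\nu(v)$.
\item The columns of this matrix annihilate $Q(v)$, as we see by taking $w'=v$.
\end{itemize}
So the vector of maximal minors of the Jacobian matrix equals $u(v)Q(v)$, where $u$ is a nonzero polynomial of degree
\[
\deg u=n(d-1)-2 .
\]
It remains to show that $u$ is constant. Indeed $n$ then divides $2$, so that $n=2$ and $g=5$, and the surjection $\II_x$ is bijective. The same argument applies to $X_2$.

Suppose that $\deg u>0$. As $x$ varies, the zeros of $u$ sweep out a divisor in $P_1$. Let $D$ be a component of it that dominates $X_1$, and let $(x,[v])$ be a general point of $D$. Then $\nu(v)\neq0$, and $\partial_w\nu(v)=0$ for some $w\neq0$. By Euler's formula $w\notin\CC v$. The kernel of $\nu(v)\II_x$ contains both $v$ and $w$, so $\psi_1$ is ramified along $D$ by Lemma \ref{kernel}.

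Put $D'=\psi_1(D)$ and $p=\psi_1(x,[v])$. At the general point $p$ of the divisor $D'$, the variety $F^\nu$ is smooth, and the rational map $\tau:F^\nu\dashrightarrow\PP(V^*)$ given by the tangent hyperplane is defined. Because $\psi_1$ is ramified along $D$, the image of $d\psi_1$ is $T_pD'$. The vertical direction $w$ thus maps to a vector of $T_pD'$. This vector is nonzero, since the cotangent map embeds each fibre, and it is killed by $d\tau$.

So $\tau|_{D'}$ is not generically finite, and $\tau$ has a constant value $[\xi]$ along some curve through $p$. By continuity, $\tau(p')$ touches $p'$ at every point $p'$ where $\tau$ is defined. This contradicts Lemma \ref{contact}.
\end{proof}

\subsection{The case of simple abelian varieties.}

We use the following special case of a theorem of Ax \cite[Theorem 1]{Ax}.

\begin{thm}[Ax]\label{ax}
Let $A$ be simple and let $W\subset V$ be a linear subspace. Let $Z$ be an irreducible analytic germ of positive dimension contained in a translate of $\exp(W)$. Then the Zariski closure of $Z$ has dimension at least $g-\dim W+\dim Z$.
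\end{thm}

\begin{proof}[Proof of Theorem \ref{B}]
Since $A$ is simple, any $\xi\neq0$ has only isolated zeros on the open set where $a$ is an immersion. If the fibre of $\psi$ over a general point $[v]$ had positive dimension, it would project injectively to a set of zeros of any $\xi$ annihilating $T_v\hF$. Hence $\dim F=2n-1$.

Suppose that $\mu\geq2$, and let $(x,y,[v])$ be a general point of a double ruling. Put
\[
K=T_x\cap T_y,\qquad U=dx(T_y)\subset T_x .
\]
The spaces $U$ and $T_x/K$ have the same positive dimension. As $b$ vanishes on $\Sym^2T_y$, formula \eqref{b} gives $\II_x(K,U)\subset T_v\hF/T_x$. So every $\xi$ annihilating $T_v\hF$ defines a pairing
\[
\xi\II_x:U\times T_x/K\to\CC .
\]
Since $g-2n\geq2$, this pairing is degenerate for some $\xi\neq0$. There is then a nonzero vector $u\in U\cap\ker\xi\II_x$.

By \eqref{tangent}, $\xi$ annihilates $T_{v+tu}\hF$ for small $t$. So the points $y(v+tu)$ are zeros of $\xi$, and they must all equal $y$. Hence $u\in T_y$. We have shown that $U\cap T_y\neq0$ at every general point.

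Now fix $y$ and let $v$ vary in $T_y$. The point $x(v)$ describes a germ of submanifold of $X$ whose tangent spaces are the spaces $U$. Its local projection to $V/T_y$ is nowhere an immersion, so it has a fibre $Z$ of positive dimension. The Zariski closure of $Z$ has dimension at most $n$. Theorem \ref{ax} with $W=T_y$ gives $n\geq g-n+1$, a contradiction.
\end{proof}

\section{Surfaces with a doubly ruled image.}

In this section $n=2$, $g\geq5$ and $\dim F=3$. The generic rank of $\II$ is then $2$ or $3$. We write $O_x=T_x+\II_x(\Sym^2T_x)$ for the osculating space.

\subsection{The case of rank two.}

\begin{lem}\label{ranktwo}
If $\II$ has generic rank $2$ and $\mu\geq2$, then case a) of Theorem \ref{C} holds.
\end{lem}
\begin{proof}
By \eqref{tangent} we have $O_x=T_v\hF=O_y$ at a general point of a double ruling. So the tangent space of $F$ is constant along both $L_x$ and $L_y$. The general fibre of the Gauss map of $F$ is a linear space \cite{GH}, and $F$ is not linear because $g\geq5$. These fibres therefore form a one-parameter family of planes $\PP(W_t)$, and the general line $L_x$ lies in one of them.

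So $X$ is covered by curves along which $T_x\subset W_t$. Such a curve lies in a translate of an abelian subvariety $B$ with $\Lie B\subset W_t$. By countability we can take $B$ independent of $t$. As $W_t$ varies, $\dim B\leq2$. If $B$ were an elliptic curve, then $a(X)$ would be invariant under $B$ and $F$ would have dimension at most $2$. Hence $B$ is a surface, and the image of $X$ in $A/B$ is a curve.
\end{proof}

The main case is the following.

\begin{prop}\label{cubic}
Let $X_1$, $X_2$ be surfaces with a double ruling $R$ and with generically injective second fundamental forms. Then $g=5$, $F$ is a smooth cubic, and $\Gamma_1=\Gamma_2$ is its Fano surface. The $1$-forms $a_i^*\xi$, $\xi\in V^*$, are pull-backs by $\G_i$ of holomorphic forms on that surface.
\end{prop}

The proof occupies the next three subsections.

\subsection{The ratio of the second fundamental forms.}

Let $x$ be a point at which $\II_x$ is injective. Given a basis $(v,e)$ of $T_x$, put
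\[
\Xi_x=v\wedge e\wedge\II_x(v,v)\wedge\II_x(v,e)\in\Lambda^4V,\qquad
\Delta_x=\Xi_x\wedge\II_x(e,e)\in\Lambda^5V .
\]
For general $v$, these elements span the lines $\Lambda^4T_v\hF$ and $\Lambda^5O_x$. Replacing $e$ by $\alpha v+\beta e$ multiplies them by $\beta^2$ and $\beta^4$. So the quotient
\[
\eta_x(v)=\Xi_x^{\otimes2}/\Delta_x
\]
does not depend on $e$. Multiplying $\II_x$ by a scalar multiplies $\eta_x$ by the same scalar.

Let $D$ be a prime divisor of $P$. The order along $D$ of a vector-valued rational function is the least order of its coordinates. We set $\ord_D\eta=2\ord_D\Xi-\ord_D\Delta$, where $v$ is a local generator of $\psi^*\mathcal O(-1)$.

\begin{lem}\label{order}
If $\psi(D)$ is a surface, then $\ord_D\eta\leq0$. If $D$ dominates $X$, then $\psi(D)$ is a surface and $\ord_D\eta=0$.
\end{lem}
\begin{proof}
Along the whole fibre over a general point of $X$, the map $\psi$ is an immersion and $\Xi$, $\Delta$ do not vanish. This proves the second assertion.

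Now let $D=\pi^{-1}(Z)$ for a curve $Z\subset X$. Near a general point of $Z$, choose coordinates $(s,t)$ with $Z=\{t=0\}$, and a frame $(e_0,e)$ of $\T$. Put $v=e_0+\lambda e$, where $\lambda$ is the fibre coordinate of $P$. Let $E\subset N$ be the subbundle of rank $3$ generically spanned by $\II$. For a section $w$ of $\T$, put
\[
\Theta(w)=\II(w,e_0)\wedge\II(w,e)=\II(w,v)\wedge\II(w,e).
\]
This is a quadratic form in $w$ whose coefficients are meromorphic sections of $\Lambda^2E$ on $X$. Let $z$ be the least order of these coefficients along $Z$. Since $\lambda$ is a variable, $\ord_D\Xi=\ord_D\Theta(v)=z$.

The vector $p=\partial a/\partial s$ is a holomorphic section of $\T$. Let $m\geq0$ be its order along $Z$, and write $p=\alpha v+\beta e$. Then
\[
\ord_D\beta=m,\qquad \ord_D\Theta(p)\geq z+2m .
\]
Moreover $\II(v,p)$ is the class of $\partial v/\partial s$ in $N$. It is holomorphic, and it does not vanish along $D$ because $\psi(D)$ is a surface. So $\ord_D\II(v,p)=0$.

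Put $n_0=\II(v,v)$, $n_1=\II(v,e)$ and $n_2=\II(e,e)$. Then
\[
\Theta(v)=n_0\wedge n_1,\qquad
\Theta(p)=\alpha^2\,n_0\wedge n_1+\alpha\beta\,n_0\wedge n_2+\beta^2\,n_1\wedge n_2 .
\]
Under the isomorphism $\Lambda^2(\Lambda^2E)\simeq\Lambda^3E\otimes E$, we obtain
\[
\Theta(v)\wedge\Theta(p)=\beta\,(n_0\wedge n_1\wedge n_2)\otimes(\alpha n_0+\beta n_1).
\]
The last factor is $\II(v,p)$. Comparing orders gives $m+\ord_D\Delta\geq2z+2m$, and so $\ord_D\Delta\geq2\ord_D\Xi$.
\end{proof}

Let $(x,y,[v])$ be a general point of $R$. Choose generators $e$ of the line $dx(T_y)\subset T_x$ and $f$ of the line $dy(T_x)\subset T_y$.

\begin{lem}
Neither $e$ nor $f$ is proportional to $v$.
\end{lem}
\begin{proof}
Suppose that $e$ is. Fix a general $y$. As $[v]$ moves on $L_y$, the point $x$ describes part of an algebraic curve whose tangent direction is $v$. These directions span $T_y$, so $T_y$ is the Lie algebra of an abelian subvariety of $A_1$. This cannot hold for general $y$, by countability. The argument for $f$ is the same.
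\end{proof}

Thus $T_x=\langle v,e\rangle$ and $T_y=\langle v,f\rangle$. We scale $e$, and define a scalar $c\neq0$, so that
\[
dx(f)=e,\qquad dy(ce)=f .
\]
By \eqref{dx}, this means that $\II_x(v,e)=f$ modulo $T_x$ and $\II_y(v,f)=ce$ modulo $T_y$. By \eqref{tangent}, each of $\II_x(v,v)$ and $\II_y(v,v)$ then spans the line $T_v\hF/(T_x+T_y)$.

\begin{defn}
Let $\kappa$ be the nonzero rational function on $R$ such that
\[
\II_x(v,v)=\kappa\,\II_y(v,v)\mod T_x+T_y .
\]
\end{defn}

\begin{lem}\label{formula}
We have $O_x=O_y$ and $\eta_x(v)=-\kappa\,\eta_y(v)$.
\end{lem}
\begin{proof}
By \eqref{b}, modulo $T_v\hF$ we have
\[
\II_x(e,e)=b(e,f),\qquad\II_y(f,f)=c\,b(e,f).
\]
So $b(e,f)\neq0$, and both osculating spaces are spanned by $T_v\hF$ and $b(e,f)$. Next,
\[
\Xi_x=v\wedge e\wedge\II_x(v,v)\wedge f,\qquad
\Xi_y=v\wedge f\wedge\II_y(v,v)\wedge ce=-\frac c\kappa\,\Xi_x .
\]
Hence $\Delta_y=-(c^2/\kappa)\Delta_x$, and $\eta_y=-\eta_x/\kappa$.
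\end{proof}

\begin{lem}\label{fibres}
The function $\kappa$ is constant on each component of the general fibre of $R\to X_1$. The same holds for $R\to X_2$.
\end{lem}
\begin{proof}
Let $R'$ be the normalization of $P_1$ in the function field of $R$. Let $D\subset R'$ be a prime divisor that dominates $X_1$. Its image $D_1\subset P_1$ is a divisor that dominates $X_1$. By Lemma \ref{order}, $\ord_{D_1}\eta=0$ and the image of $D$ in $F$ is a surface.

The centre of the valuation $\ord_D$ on $P_2$ maps onto this surface. It is therefore a divisor $D_2$, and $\ord_{D_2}\eta\leq0$. By Lemma \ref{formula}, $\ord_D\kappa\geq0$.

So the polar divisor of $\kappa$ on the normal variety $R'$ does not dominate $X_1$. Hence $\kappa$ is regular on the general fibre, which is a complete curve. For the second assertion, exchange $X_1$ and $X_2$; this replaces $\kappa$ by $1/\kappa$.
\end{proof}

\begin{lem}\label{moving}
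The rational maps $R\dashrightarrow P_1$ and $R\dashrightarrow P_2$ given by $(x,[e])$ and $(y,[f])$ are dominant.
\end{lem}
\begin{proof}
Suppose that the first is not. Then, locally on $R$, the direction $[e]$ depends only on $x$, and so defines a foliation on an open subset of $X_1$. For fixed $y$, the curve described by $x$ is a leaf.

Fix a general $x$, and two other points $x',x''$ near $x$ on its leaf. The lines $L_x,L_{x'},L_{x''}$ are pairwise skew, because $\II_x(e,\cdot)$ is injective. Let $C$ be the normalization of the component through our point of the fibre of $R$ over $x$. It maps onto $L_x$. For $y$ in $C$, the line $L_y$ meets all three lines. A point of $L_x$ lies on at most one line meeting $L_{x'}$ and $L_{x''}$. So any two local sections $y(t),y'(t)$ of $C\to L_x$ satisfy $T_{y(t)}=T_{y'(t)}$.

For general $t$, the map $\G_2$ is a local isomorphism onto $\Gamma_2$ at both $y(t)$ and $y'(t)$. Lemma \ref{homothety} gives a constant $\zeta$ such that
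\[
da_2(y'(t))=\zeta\,da_2(y(t)),\qquad\eta_{y'}=\zeta^{-1}\eta_y .
\]
Since $\kappa$ is constant on $C$, Lemma \ref{formula} gives $\zeta=1$. So the trace under $C\to L_x$ of the holomorphic $V$-valued form $da_2$ is a positive multiple of $da_2(y(t))$, which is nonzero. This is impossible on $L_x\simeq\PP^1$. The second map is treated in the same way.
\end{proof}

\begin{cor}\label{constant}
The function $\kappa$ is constant, and $g=5$.
\end{cor}
\begin{proof}
Consider a map on an open subset of $R$ that is both a function of $x$ alone and a function of $y$ alone. As a function of $x$, it has zero derivative in the direction $e$. By Lemma \ref{moving} these directions span $T_x$, so the map is constant.

This applies to $\kappa$ by Lemma \ref{fibres}, and to $O_x=O_y$ by Lemma \ref{formula}. The constant five-dimensional space $O_x$ contains all the $T_x$, so it equals $V$.
\end{proof}

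\subsection{Triangles and the degree of the image.}

\begin{lem}\label{triangle}
The line $\ell=\PP\langle e,f\rangle$ is contained in $F$.
\end{lem}
\begin{proof}
Lift $a_1$ and $a_2$ locally to $V$, and consider the $V$-valued function
\[
\sigma=\kappa\,a_1(x)-a_2(y)
\]
on an open subset of $F$. Let $w\in T_v\hF$ be a lift of $\II_x(v,v)$. Then $dx(w)=v$, and $dy(w)=\kappa v$ modulo $f$. After adding a multiple of $e$ to $w$, we have $dy(w)=\kappa v$. Since $\kappa$ is constant,
\[
d\sigma(w)=0,\qquad d\sigma(f)=\kappa e,\qquad d\sigma(ce)=-f .
\]
So $\sigma$ has rank $2$, and its image is a surface with tangent plane $\langle e,f\rangle$. The line $\ell$ is therefore constant along each fibre of $\sigma$.

Along such a fibre, $x$ moves in the direction $v$. Since $\II_x(v,e)\neq0$, the point $[e]\in\ell\cap F$ moves too. Hence $\ell\subset F$.
\end{proof}

\begin{lem}
The hypersurface $F\subset\PP^4$ is a cubic.
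\end{lem}
\begin{proof}
The plane $\Pi=\PP\langle v,e,f\rangle$ is not contained in $F$, because $b(e,f)\neq0$. It contains the three lines $L_x$, $L_y$ and $\ell$. So $\deg F\geq3$.

We claim that a general hyperplane contains such a plane. Fix a general $x$. The hyperplanes containing $\Pi$ correspond to the lines of the plane $\PP(N_x)$ through $[\II_x(v,e)]$. This point lies on $\PP(\II_x(v,T_x))$, which is the tangent line at $[\II_x(v,v)]$ to a smooth conic. A point lies on at most two tangents to a conic, so this point moves with $v$. We thus obtain a dense set of hyperplanes containing $L_x$. The map $\PP(N^*)\to\PP(V^*)$ is dominant, since it is \'etale wherever $\xi\II_x$ is nondegenerate. This proves the claim.

Let $\widetilde F\to F$ be a resolution that is an isomorphism over the smooth locus, and let $H$ be the hyperplane class on $\widetilde F$. Choose a very general pair consisting of a point of $R$ and a hyperplane containing its plane $\Pi$. By Bertini's theorem, the hyperplane cuts out a smooth irreducible surface $Y\subset\widetilde F$.

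By Lemma \ref{moving}, each of the vertices $[v],[e],[f]$ of the triangle is a very general point of $F$. So the strict transforms $C_1,C_2,C_3\subset Y$ of its sides meet pairwise, and they are free rational curves on $\widetilde F$ \cite[II.3.11]{Ko}. Thus $-K_{\widetilde F}\cdot C_i\geq2$. By adjunction $-K_Y\cdot C_i\geq1$, and so $C_i^2\geq-1$ on $Y$. The divisor $C=C_1+C_2+C_3$ therefore has $C^2\geq3$ and $H\cdot C=3$. The Hodge index theorem on $Y$ gives
\[
9=(H\cdot C)^2\geq (H^2)\,(C^2)\geq3\deg F .\qedhere
\]
\end{proof}

\subsection{Smoothness of the cubic.}

\begin{lem}\label{descent}
For general $x\in X_1$, the line $L_x$ lies in the smooth locus of $F$ and in no plane of $F$. The forms $a_1^*\xi$ are pull-backs of holomorphic forms on a smooth projective model of $\Gamma_1$. In particular, this model has irregularity at least $5$.
\end{lem}
\begin{proof}
Let $\varphi$ be an equation of $F$. Fix a volume form on $V$, which identifies $\Lambda^4V$ with $V^*$, and a basis $(e_0,e_1)$ of $T_x$. The two quadratic maps
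\[
v\mapsto d\varphi_v,\qquad v\mapsto e_0\wedge e_1\wedge\II_x(v,e_0)\wedge\II_x(v,e_1)
\]
from $T_x$ to $N_x^*$ are proportional at each point. The second vanishes only at $v=0$, and its values span $N_x^*$. So the ratio of the two maps is a nonzero constant. It follows that $F$ is smooth along $L_x$, and that the tangent hyperplanes along $L_x$ meet exactly in $L_x$. This proves the first assertion.

It also follows that $\eta_x(v)=u_1(x)(d\varphi_v)^{\otimes2}$ for a rational function $u_1$ on $X_1$. There is a similar function $u_2$ on $X_2$, and $u_1(x)=-\kappa\,u_2(y)$ on $R$. As in Corollary \ref{constant}, $u_1$ is constant.

So $\eta_x=\eta_{x'}$ whenever $x$ and $x'$ lie in the same general fibre of $\G_1$. The constant $\zeta$ of Lemma \ref{homothety} that relates these two sheets is therefore $1$. Hence $a_1^*\xi$ is the pull-back of its trace divided by $\deg\G_1$. This trace is holomorphic on any smooth projective model of $\Gamma_1$.
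\end{proof}

\begin{proof}[Proof of Proposition \ref{cubic}]
Suppose that $F$ has a singular point $o$. We use the classical projection from $o$. For general $x$, the point $o$ and the line $L_x$ span a plane $\Pi_x$ that is not contained in $F$. So $F$ is not a cone with vertex $o$, and $o$ is a double point.

Since $F$ is irreducible, the lines of $F$ through $o$ are parametrized by a complete intersection curve $C\subset\PP^3$ of type $(2,3)$. We have $h^1(\mathcal O_C)=4$. So the normalizations $C_i$ of the components of $C_{\mathrm{red}}$ have total genus at most $4$.

The intersection $\Pi_x\cap F$ consists of $L_x$ and of a conic that is singular at $o$. This conic is a pair of lines $\ell_1,\ell_2$ through $o$. Note that $\Pi_x$ determines $L_x$.

If $\ell_1\neq\ell_2$ for general $x$, then the pair determines $\Pi_x$. So $\Gamma_1$ is birational to a symmetric square $C_i^{(2)}$, or to a product $C_i\times C_j$ with $i\neq j$.

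If $\ell_1=\ell_2$, then this line is not contained in the singular locus, because it meets $L_x$. The plane $\Pi_x$ contains $\ell_1$ and lies in the tangent hyperplane at each smooth point of $F$ on $\ell_1$. For given $\ell_1$ it thus varies in a pencil at most. So $\Gamma_1$ is birationally ruled over some $C_i$.

In both cases a smooth model of $\Gamma_1$ has irregularity at most $4$, which contradicts Lemma \ref{descent}. Hence $F$ is smooth. Its lines form a smooth irreducible surface \cite{CG}, which must equal both $\Gamma_1$ and $\Gamma_2$. The last assertion is Lemma \ref{descent}, applied to each $X_i$.
\end{proof}

\subsection{Proofs of Theorems \ref{C} and \ref{A} and of Corollary \ref{D}.}

\begin{proof}[Proof of Theorem \ref{C}]
Let $X$ be a resolution of $S$ on which $\G$ is a morphism. By Lemma \ref{ranktwo} we may assume that $\II$ is generically injective. Apply Proposition \ref{cubic} with $X_1=X_2=X$.

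The Fano surface $\Gamma$ has irregularity $5$, and its Albanese variety is $J$ \cite{CG}. So $a^*V^*=\G^*H^0(\Omega_\Gamma)$. The surjections from $\mathrm{Alb}(X)$ to $A$ and to $J$ therefore have kernels with the same identity component. We take for $A'$ the quotient of $\mathrm{Alb}(X)$ by the sum of the two kernels.
\end{proof}

If moreover $a$ is an immersion, then $\G^*H^0(\Omega_\Gamma)$ generates $\Omega_X$, so $\G:X\to\Gamma$ is \'etale. Note that none of the arguments in this section requires $a$ to be birational onto its image.

\begin{proof}[Proof of Theorem \ref{A}]
If $\mu\geq2$, apply Propositions \ref{reduction} and \ref{cubic} with $X_1=X_2=X$, and conclude as above. Six lines pass through a general point of a smooth cubic threefold, so $\mu=6$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
By \cite{R}, the map $\G$ is finite, $\dim F=3$, and the fibres of $\psi$ have dimension at most $1$. A curve in a fibre of $\psi$ projects to a non-ample curve. As $\G$ is finite, the lines $L_x$ along such a curve have only one common point. So $\psi$ has only finitely many fibres of positive dimension.

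In case a) of Theorem \ref{C}, the directions $T_x\cap\Lie B$ would form a surface in $P$ mapped into the line $\PP(\Lie B)$, which is impossible. Case b) is excluded by assumption. So $\mu=1$, and the formula for $\deg F$ follows from $\deg\psi\cdot\deg F=c_1^2-c_2$.
\end{proof}

\section{Applications and an example.}

\subsection{Monodromy of the zeros of a $1$-form.}

We follow the method of Harris \cite{H}: we prove double transitivity and then exhibit a transposition.

\begin{proof}[Proof of Theorem \ref{E}]
Let $I\subset\Gamma\times\PP(V^*)$ be the variety of pairs $(T,[\xi])$ with $\xi(T)=0$. It is irreducible and generically finite of degree $r$ over $\PP(V^*)$, and $M$ is the monodromy group of this map. The orbits of $M$ on ordered pairs of distinct elements correspond to the components of $I\times_{\PP(V^*)}I$, other than the diagonal, that dominate $\PP(V^*)$.

Let $Z$ be such a component, so that $\dim Z=g-1$. Let $Z'$ be its image in $\Gamma\times\Gamma$, and put $k=\dim(T\cap T')$ for a general point $(T,T')$ of $Z'$. The hyperplanes containing $T+T'$ form a projective space of dimension $g-2n+k-1$. Hence $\dim Z'\geq2n-k$.

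Suppose that $k>0$. The triples $(T,T',[v])$ with $v\in T\cap T'$ then form a variety of dimension at least $2n-1$. If $\psi$ is finite, this variety is finite over $F$. In the setting of Corollary \ref{D}, it is finite over the complement of a finite set, and the remaining fibres have dimension at most $2$. In both cases it dominates $F$, which contradicts $\mu=1$.

So $k=0$ and $Z'=\Gamma\times\Gamma$. Over the open set of pairs with $T\cap T'=0$, the fibre product is a projective bundle. Hence $Z$ is unique, and $M$ is $2$-transitive.

Now suppose that the dual variety $F^\vee$ is a hypersurface, and replace $\Gamma$ by a smooth model. By reflexivity, a general $[\xi]\in F^\vee$ is tangent to $F$ at a single point $[v]$. This point is general in $F$, and the tangent hyperplane of $F^\vee$ at $[\xi]$ is $v^\perp$.

Let $(T,[\xi])$ be a ramification point of $I\to\PP(V^*)$. The image of the differential there is $v^\perp$, and it contains $T^\perp$. So $v\in T$. Since $\mu=1$, there is only one such point. It is $(T_x,[\xi])$ with $x$ general in $X$.

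Near this point, the Jacobian of $I\to\PP(V^*)$ is $\det\xi\II_x$, up to a unit. If $w\in\ker\xi\II_x$, then $\xi$ is tangent to $F$ at $[v+tw]$ for small $t$. So the kernel is $\CC v$. The differential of the determinant along $N_x^*$ is thus a nonzero multiple of $\II_x(v,v)\neq0$, and the ramification is simple. So $M$ contains a transposition. Being $2$-transitive, it equals $\mathfrak S_r$.

Finally, suppose that $\psi$ is an immersion along one fibre, and hence along the general fibre. For general $x$, the pairs $([v],[\xi])$ with $\xi\in N_x^*$ and $v\in\ker\xi\II_x$ form a projective bundle over $L_x$, of dimension $g-n-2$. It maps onto the locus $\det\xi\II_x=0$ in $\PP(N_x^*)=\PP^{g-n-1}$. So this locus is an irreducible hypersurface, and its general member has a one-dimensional kernel. As $x$ varies, we obtain a divisor in $\PP(N^*)$ whose image is $F^\vee$.

If this divisor were contracted, then at its general point the form $\xi$ would vanish on a curve through $x$ tangent to $v$. A general vector $v\in\hF$ would then lie in the Lie algebra of a proper abelian subvariety. This is impossible by countability, as $\hF$ spans $V$. So $F^\vee$ is a hypersurface.
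\end{proof}

\subsection{Recovering a variety from the image of its cotangent map.}

\begin{proof}[Proof of Theorem \ref{T}]
Identify the Lie algebras so that $F=F'$. If $\Gamma\neq\Gamma'$, there is a double ruling, and Propositions \ref{reduction} and \ref{cubic} give a contradiction. So $\Gamma=\Gamma'$.

Both Gauss maps are finite, because $K_X$ and $K_{X'}$ are ample. Let $Y$ be the normalization of a component of $X\times_\Gamma X'$ that dominates $\Gamma$. At a general point of $X$ we have $\II(u,w)\neq0$ for all nonzero $u,w$. By Lemma \ref{homothety}, $da'=\zeta\,da$ on $Y$ for a constant $\zeta\neq0$.

The finite maps from $Y$ to $X$ and to $X'$ are open. So at any point of $Y$, a homothety of ratio $\zeta$ carries the immersed germ of $X$ onto that of $X'$. The corresponding branch in $X\times X'$ is the graph of this local isomorphism. Hence $Y$ is \'etale over both $X$ and $X'$. The abelian varieties $A$ and $A'$ are quotients of $\mathrm{Alb}(Y)$ defined by the same space of $1$-forms, so they are isogenous.
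\end{proof}

\subsection{Example of the Fano surface.}

Let $S$ be the Fano surface of a smooth cubic threefold, embedded in the intermediate Jacobian $J$. By \cite{CG}, the line $L_x$ is the line of the cubic parametrized by $x$. Thus $\G$ is an embedding, $F$ is the cubic, and
\[
\deg\psi\cdot\deg F=6\cdot3=45-27=c_1^2-c_2 .
\]
A fibre of $\psi$ of positive dimension corresponds to a cone over a smooth plane cubic, and so to an elliptic curve in $J$. Hypothesis \ref{H} therefore holds whenever $J$ is simple, as it is for a very general cubic. So case b) of Theorem \ref{A} does occur.

In this example $\kappa=-1$, and Lemma \ref{triangle} expresses the classical fact that three coplanar lines have constant sum in $J$. The zeros of a general $1$-form are the $27$ lines of a cubic surface. Monodromy cannot exchange a pair of skew lines with a pair of incident lines, so Fano surfaces must be excluded from Theorem \ref{E}.

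\end{document}
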